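# New small eigenvalues of double covers, without the collar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatcher and Petri proved that most moduli spaces $\mathcal M_{g,n}$ contain hyperbolic surfaces all of whose double covers have an arbitrarily small new eigenvalue. We give a three-paragraph proof that replaces their use of the collar theorem by a one-line area inequality and gives a better bound. In a separate section we show that the theorem fails for every other signature, which answers a question of theirs.

## 1. Introduction

Hyperbolic surfaces are orientable, complete and of finite area. We write $|A|$ for area and $\ell$ for length. The *new spectrum* of a double cover $Y\to X$ is the spectrum of the Laplacian on the functions that are odd under the deck involution.

The work of Marcus, Spielman and Srivastava on graphs [MSS] suggested that every hyperbolic surface might have a double cover with no new eigenvalue below $1/4$. Hatcher and Petri disproved this.

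**Theorem 1** ([HP, Theorem 1.1]). *Suppose that $g\ge3$ and $n\ge0$, or that $g=2$ and $n\ge1$. For every $\varepsilon>0$ there is a nonempty open set of surfaces $X\in\mathcal M_{g,n}$ such that every double cover of $X$ has a new eigenvalue in $(0,\varepsilon)$.*

**The previous proof.** To my knowledge, the proof in [HP] is the only one. It constructs a homologically trivial pair of pants, separately for $n=0$, $n=1$ and $n>1$, and pinches its boundary. The collar theorem, for geodesics and for cusps, then provides three collars of area at most $2$ each. A test function spread across the collars gives a new eigenvalue of size at most
$$
\frac{2\pi}{(2\pi-6)\,\operatorname{arcsinh}^2\!\big(1/\sinh(\ell_{\max}/2)\big)},\tag{1}
$$
where $\ell_{\max}$ is the largest boundary length of the pair of pants.

**What is new.**

- *The proof uses fewer tools.* It needs neither collar theorem, and no collar widths or collar areas. One construction serves all signatures, and only two boundary curves have to be examined. Every result it quotes is also used in [HP].
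- *The bound is better.* If the pair of pants has total boundary length $L<1$, the new eigenvalue lies in $(0,L/4)$. The bound (1) has order $1/\log^2(1/L)$, and to bring it below $1/4$ one needs $\ell_{\max}<3.3\cdot10^{-4}$.
- *The list of signatures is sharp.* This is Theorem 2 in Section 3. It plays no part in the proof of Theorem 1.

The idea of pinching a pair of pants that lifts to every double cover is due to Hatcher and Petri. The cutoff at distance $1$, and the estimate for it, come from Buser's construction of small eigenvalues [B1]. See the proof of [BMM, Theorem 4.1], which first arranges disjoint collars of width $1$. The simplification here is that we need only an *upper* bound on the area near the boundary. Overlaps can only reduce that area, so no neighbourhood has to be embedded.

## 2. Proof of Theorem 1

We quote three textbook facts.

- **Fenchel–Nielsen** [FM, Chapters 1 and 10]. Take disjoint, pairwise non-isotopic simple closed curves, none bounding a disc or a once-punctured disc. In every hyperbolic metric they are isotopic to disjoint geodesics. Their lengths are part of a coordinate system on Teichmüller space and take arbitrary positive values. The projection to $\mathcal M_{g,n}$ is open.
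- **Gauss–Bonnet.** A hyperbolic surface with geodesic boundary, possibly with cusps, has area $-2\pi\chi$.
- **Rayleigh's principle.** The spectrum below $1/4$ is discrete (see [BMM, §3]). Hence, if a bounded odd Lipschitz function $u\ne0$ has $R(u):=\int|\nabla u|^2\big/\int u^2<1/4$, there is a new eigenvalue in $[0,R(u)]$.

**The surfaces.** Take a pair of pants $P$ and glue one-holed tori to two of its boundary curves, $\alpha$ and $\beta$. To the third, glue a one-holed surface of genus $g-2$ with $n$ punctures. The hypothesis on $(g,n)$ says exactly that this last piece exists and is not a disc. (If it is a once-punctured disc, regard it as a cusp of $P$.) The hyperbolic structures in which $\partial P$ is geodesic, of total length $L<\min\{1,4\varepsilon\}$, give a nonempty open subset of $\mathcal M_{g,n}$. Let $X$ belong to it, and let $Y\to X$ be a connected double cover.

**The function.** The boundary of a one-holed torus is a commutator, so the monodromy $\pi_1(X)\to\mathbb Z/2$ kills $\alpha$ and $\beta$. These loops generate $\pi_1(P)$, so the preimage of $P$ consists of two copies $P^+$ and $P^-$ of $P$. Define an odd Lipschitz function on $Y$ by
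$$
u=\pm\min\{1,\operatorname{dist}(\cdot,\partial P^\pm)\}\ \text{ on }P^\pm,\qquad u=0\ \text{ elsewhere}.
$$

**The estimate.** Let $N=\{x\in P:\operatorname{dist}(x,\partial P)<1\}$. A shortest path to $\partial P$ meets it perpendicularly. So $N$ lies in the image of the inward normal exponential map $\partial P\times[0,1)\to X$, whose Jacobian at $(s,r)$ is $\cosh r$. Whether or not this map is injective,
$$
|N|\le L\int_0^1\cosh r\,dr=L\sinh1<\tfrac65L .
$$
Above $N$ we have $|\nabla u|\le1$. Above $P\setminus N$ we have $u^2=1$, and $\nabla u=0$ almost everywhere. Since $|P|=2\pi$,
$$
R(u)\le\frac{|N|}{2\pi-|N|}<\frac{6L/5}{5}<\frac L4<\min\Big\{\frac14,\varepsilon\Big\}.
$$
So $Y$ has a new eigenvalue below $L/4<\varepsilon$. It is not $0$, because $Y$ is connected and nonzero constants are not odd. ∎

*Remark.* The conclusion also holds for the disconnected cover $X\sqcup X$, whose new spectrum is the spectrum of $X$. The one-holed torus bounded by $\alpha$ has area $2\pi$ and boundary length at most $L$, so the same estimate applies to it. Together with $P$, it gives two functions on $X$ that are nonzero on disjoint sets and have $R<L/4$. By min–max, $X$ has an eigenvalue in $(0,L/4)$.

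## 3. A complement: the list of signatures is sharp

Question 1.5 of [HP] asks whether Theorem 1 extends to genus $0$ with at least five cusps, to genus $1$, or to closed surfaces of genus $2$. It extends to none of them.

**Theorem 2.** *Suppose that $g\le1$ or $(g,n)=(2,0)$. Then every $X\in\mathcal M_{g,n}$ has a connected double cover whose new spectrum is bounded below by*
$$
\frac1{4|X|^2}=\frac1{16\pi^2(2g-2+n)^2}.
$$

We do not decide whether this bound can be raised to $1/4$. The new point is the choice of cover in Step 1. It rests on Petersen's theorem on cubic graphs with at most two leaves [P], and we include the usual derivation of what we need from Tutte's theorem. Steps 2 and 3 follow the version of Cheeger's argument in [HP, §§3–4].

*Proof.* The simple closed geodesics of length less than $1$ are pairwise disjoint [B2, Chapter 4]. Extend them to a pants decomposition of $X$.

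**Step 1. Some double cover $Y\to X$ is connected over every pair of pants of the decomposition.**

The dual graph has a vertex for each pair of pants, an edge for each curve and a leg for each cusp. Its first Betti number is $g$. If $n\ge1$, attach the legs to the $n$ vertices of a new cycle $Z$ of length $n$, one leg to each vertex. We obtain a cubic graph $G$, possibly with loops and multiple edges.

Suppose that $G$ has no perfect matching. Tutte's theorem [T] then gives a set $S$ of $s$ vertices such that $G-S$ has $m>s$ components of odd order. Since $G$ has even order, $m\ge s+2$. Each of these components is joined to $S$ by an odd number of edges. If $k$ of them are joined by a single edge, then
$$
3s\ge k+3(m-k)\ge3s+6-2k,
$$
so $k\ge3$.

Each of these $k$ components has minimum degree at least $2$, so it contains a cycle. At most one of them meets $Z$, because a cycle cannot cross a bridge. The dual graph therefore has three disjoint cycles if $n=0$, and two if $n\ge1$. This gives $g\ge3$, or $g\ge2$ and $n\ge1$, contrary to the hypothesis.

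Thus $G$ has a perfect matching. The remaining edges form disjoint cycles through all the vertices. In $X$ they describe a disjoint union $C$ of closed curves and cusp-to-cusp arcs, which crosses each pair of pants once, between two different ends. Let $Y$ be the cover defined by the intersection number with $C$ modulo $2$. Each pair of pants contains a loop that meets $C$ once, so $Y$ is connected over it.

**Step 2. If $Y$ is trivial over a compact connected smooth domain $A\subset X$, then $|A|\le|X|\,\ell(\partial A)$.**

This is clear if $\ell(\partial A)\ge1$, so assume $\ell(\partial A)<1$. Let $H$ be the image of $\pi_1(A)$ in $\pi_1(X)$.

Suppose that $H$ is not cyclic. Add to $A$ the discs bounded by its null-homotopic boundary curves. The result $A'$ is an incompressible subsurface with fundamental group $H$, so $\chi(A')<0$ and $Y$ is trivial over $A'$. Each boundary curve of $A'$ is homotopic to a cusp or to a simple closed geodesic of length less than $1$. The interior of $A'$ is therefore isotopic to a component of the complement of these geodesics. That component contains the interior of a pair of pants of the decomposition, contradicting Step 1.

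So $H$ is cyclic, possibly trivial, and we may assume that it fixes $\infty$ in the upper half-plane $\mathbb H$. The field $-y\,\partial_y$ is then $H$-invariant, with norm $1$ and divergence $1$. The domain $A$ lifts to $H\backslash\mathbb H$, where the divergence theorem gives $|A|\le\ell(\partial A)$. This suffices because $|X|\ge2\pi$.

**Step 3. The spectral bound.**

Let $u\in C_c^\infty(Y)$ be real, odd and nonzero. Then $u^2$ descends to a smooth function $v$ on $X$. For each regular value $t>0$, the set $\{v\ge t\}$ is a compact smooth domain, and the sign of $u$ trivializes $Y$ over it. Apply Step 2 to its components. By Sard's theorem and the coarea formula,
$$
\int_Xv=\int_0^\infty|\{v\ge t\}|\,dt\le|X|\int_0^\infty\ell(\{v=t\})\,dt=|X|\int_X|\nabla v|.
$$
Lifting to $Y$ and using Cauchy–Schwarz gives $\|u\|_2^2\le2|X|\,\|u\|_2\|\nabla u\|_2$. Hence $R(u)\ge1/(4|X|^2)$. Such functions are dense in the real odd part of $H^1(Y)$, which proves the theorem. ∎
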